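\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}

\begin{document}
\title[Restriction estimates by positivity]{Restriction estimates and derivatives of the heat semigroup: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a non-negative self-adjoint operator on an $L^2$-space. Bernicot and Ouhabaz characterized the $L^p-L^{p'}$ restriction estimate for $dE_H(\la)$ by bounds on the derivatives $H^Ne^{-tH}$. We give a short proof of their theorem. In place of their inversion formula we use one elementary inequality: the spectral projection on a short interval is dominated by a single derivative of the semigroup.
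\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

Let $H$ be a non-negative self-adjoint operator on $L^2=L^2(X,\mu)$, where $(X,\mu)$ is an arbitrary measure space, and let $E_H(I)=\chi_I(H)$ be its spectral projections. As in \cite{BO}, the spectrum of $H$ is assumed to be continuous; all we use is that $E_H(\{0\})=0$. Given $d>0$ and $p\in[1,2)$, with conjugate exponent $p'$, we put
$$\sigma:=\frac d2\Big(\frac1p-\frac1{p'}\Big)>0 .$$

The model case is $H=-\Delta$ on $\R^d$. For $p\le\frac{2d+2}{d+3}$, the Stein-Tomas theorem then amounts to the \emph{restriction estimate}
\begin{equation}\label{Rest}
\|dE_H(\la)\|_{L^p\to L^{p'}}\le C\la^{\sigma-1}.
\end{equation}
Guillarmou, Hassell and Sikora \cite{GHS} obtained estimates of this form on asymptotically conic manifolds, and Chen, Ouhabaz, Sikora and Yan \cite{COSY} investigated them for abstract operators.

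Here $dE_H(\la)$ is the Radon-Nikodym derivative of the spectral measure. Thus, to say that (\ref{Rest}) holds for every $\la>0$ is to say that there are operators $dE_H(\la):L^p\to L^{p'}$, all satisfying (\ref{Rest}), such that $\la\mapsto\langle dE_H(\la)f,g\rangle$ is a density of the measure $\langle E_H(\cdot)f,g\rangle$ whenever $f,g\in L^p\cap L^2$. Pointwise derivatives are covered as well, see Remark \ref{rem}.

\bigskip

The purpose of this note is to give a simpler proof of the following theorem of Bernicot and Ouhabaz \cite[Theorem 1.1]{BO}.

\begin{thm}\label{th1}
For any $d>0$ and $p\in[1,2)$, these three properties are equivalent.\\
1) The estimate (\ref{Rest}) is satisfied for every $\la>0$.\\
2) For some constant $C$, all $t>0$ and all integers $N\ge1$,
\begin{equation}\label{Deriv}
\|H^Ne^{-tH}\|_{L^p\to L^{p'}}\le C\,(N-1)!\,N^{\sigma}\,t^{-N-\sigma}.
\end{equation}
3) For some constant $C$, all $R>0$ and all bounded measurable functions $F$ supported in $[0,R]$,
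\begin{equation}\label{ResF}
\|F(H)\|_{L^p\to L^{p'}}\le CR^{\sigma}\int_0^R|F(s)|\,\frac{ds}{s}.
\end{equation}
\end{thm}

The difficulty lies in getting from 2) back to the spectral measure. In \cite{BO}, $F(H)$ is first reconstructed, for H\"older continuous $F$, as a limit of integrals of the operators $H^Ne^{-tH}$. The convergence is proved by splitting an integral into three regions that depend on $N$, and general $F$ are then reached by mollification and truncation. This reconstruction is a form of the Post-Widder inversion formula, and the equivalence of 1) and 2) is a relative of Widder's description of the Laplace transforms of bounded functions \cite{Wi} (see \cite{Ar} for the vector-valued version).

We do not invert anything. Only an upper bound for $E_H$ is needed, and since $E_H$ is positive, a majorant is enough. The function $s\mapsto s^Ne^{-Ns/\la}$ is a non-negative bump at $\la$ of width $\la/\sqrt N$, which suggests the following inequality.

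\begin{prop}\label{prop1}
Let $0<h\le\la$, and set $N=\lfloor\la^2/h^2\rfloor$ and $t=N/\la$. Then, as quadratic forms on $L^2$,
\begin{equation}\label{Dom}
E_H([\la,\la+h])\le\frac{7h}{\la}\,\frac{(tH)^Ne^{-tH}}{(N-1)!}.
\end{equation}
\end{prop}

Under (\ref{Deriv}), the right-hand side has $L^p-L^{p'}$ norm at most $7Ch\la^{\sigma-1}$. Dividing by $h$ gives the restriction estimate for the difference quotients of $E_H$.

\medskip

Majorizing a spectral projection by a convenient non-negative function of the operator is a standard device for spectral cluster estimates; see \cite{So}, or \cite[Section 3]{CNS} for a recent instance. Recovering $dE_H(\la)$ from projections on short intervals is done in \cite[Proposition 2.4]{COSY} and in \cite{BO}, and the easy implication $1)\Rightarrow2)$ is proved below as in \cite{BO}. Our contribution is the observation that (\ref{Dom}) removes both the inversion formula and the approximation arguments. In Section \ref{S3}, which is not needed for Theorem \ref{th1}, a different majorant gives the known implication from dispersive to restriction estimates.

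\medskip

The interest of (\ref{Rest}) comes largely from its consequences. On a metric measure space whose balls of radius $r$ have volume comparable to $r^d$, and for $H$ with finite speed of propagation, it yields sharp spectral multiplier theorems and Bochner-Riesz summability \cite{COSY,GHS}.

\section{Proofs}\label{S2}

The notation $\lesssim$ hides a constant depending only on $\sigma$ and on the constant in the assumed estimate. For $T$ bounded on $L^2$, the norm $\|T\|_{L^p\to L^{p'}}$ is the supremum of $|\langle Tf,g\rangle|$ over $f,g\in L^p\cap L^2$ with $\|f\|_p,\|g\|_p\le1$.

\begin{proof}[Proof of Proposition \ref{prop1}]
Since $x/2\le\lfloor x\rfloor\le x$ for $x\ge1$, we have
$$\frac{\la}{\sqrt2\,h}\le\sqrt N\le\frac\la h .$$
We also need the Stirling bound $N!\le e\sqrt N\,N^Ne^{-N}$. It is the trapezoid inequality $\log N!-\frac12\log N\le\int_1^N\log x\,dx$ for the concave function $\log$.

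Let $s=\la(1+u)\in[\la,\la+h]$, so that $u\ge0$ and $Nu^2\le1$. Using $\log(1+u)\ge u-u^2/2$, we get
$$\frac{(ts)^Ne^{-ts}}{(N-1)!}
=\frac{N^Ne^{-N}}{(N-1)!}\,\big((1+u)e^{-u}\big)^N
\ge\frac{\sqrt N}{e}\,e^{-Nu^2/2}
\ge\frac{\la}{\sqrt2\,e^{3/2}h}\ge\frac{\la}{7h}.$$
For all other $s\ge0$ the left-hand side is non-negative. The spectral theorem now gives (\ref{Dom}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We show that 1) implies both 2) and 3), that each of these implies
\begin{equation}\label{Short}
\|E_H([\la,\la+h])f\|_2^2\lesssim h\la^{\sigma-1}\|f\|_p^2,
\qquad 0<h\le\la,\quad f\in L^p\cap L^2,
\end{equation}
and that (\ref{Short}) implies 1).

\medskip

Assume 1). Integrating a bounded function $F$ against the density $\langle dE_H(s)f,g\rangle$ gives
$$\|F(H)\|_{L^p\to L^{p'}}\lesssim\int_0^\infty|F(s)|\,s^\sigma\,\frac{ds}{s}.$$
This yields 3), because $s^\sigma\le R^\sigma$ on $[0,R]$. For $F(s)=s^Ne^{-ts}$ the integral equals $\Gamma(N+\sigma)t^{-N-\sigma}$. This yields 2), because $\Gamma(N+\sigma)\sim(N-1)!\,N^\sigma$ as $N\to\infty$.

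\medskip

The left-hand side of (\ref{Short}) equals $\langle E_H([\la,\la+h])f,f\rangle$. If 2) holds, then by Proposition \ref{prop1} it is at most
$$\frac{7h}{\la}\,C\Big(\frac Nt\Big)^{\sigma}\|f\|_p^2=7Ch\la^{\sigma-1}\|f\|_p^2 .$$
If 3) holds, the choice $F=\chi_{[\la,\la+h]}$, $R=2\la$ bounds it by $2^\sigma Ch\la^{\sigma-1}\|f\|_p^2$.

\medskip

Finally, assume (\ref{Short}). For $f,g\in L^p\cap L^2$ put $m_{f,g}(\la)=\langle E_H([0,\la])f,g\rangle$. By the Cauchy-Schwarz inequality,
$$|m_{f,g}(\la+h)-m_{f,g}(\la)|\lesssim h\la^{\sigma-1}\|f\|_p\|g\|_p,\qquad 0<h\le\la .$$
So $m_{f,g}$ is locally Lipschitz on $(0,\infty)$. As $E_H(\{0\})=0$, its almost everywhere derivative is a density of $\langle E_H(\cdot)f,g\rangle$. The same inequality says that the difference quotients
$$Q_n(\la)=\frac n\la\,E_H\big((\la,\la+\la/n]\big),\qquad n\ge1,$$
satisfy $\|Q_n(\la)\|_{L^p\to L^{p'}}\lesssim\la^{\sigma-1}$. For each $\la>0$, let $dE_H(\la)$ be a cluster point of this sequence in the weak$^*$ operator topology, which exists by the Banach-Alaoglu and Tychonoff theorems.\footnote{No $\sigma$-finiteness of $\mu$ is needed, even for $p=1$. For each $f\in L^1$, the countably many functions $Q_n(\la)f$ are $L^\infty$-limits of $L^2$ functions, so they vanish outside a single $\sigma$-finite set $X_f$. One uses weak$^*$ compactness in $L^\infty(X_f)=L^1(X_f)^*$.} It satisfies (\ref{Rest}), and $\langle dE_H(\la)f,g\rangle=m_{f,g}'(\la)$ wherever $m_{f,g}$ is differentiable. This is 1).
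\end{proof}

\begin{rem}\label{rem} \
\begin{itemize}
\item At every $\la$ where $E_H([0,\la])$ has a derivative in the weak sense, this derivative is the operator just constructed, so it obeys (\ref{Rest}). Conversely, if the derivative exists everywhere and obeys (\ref{Rest}), the mean value theorem gives (\ref{Short}). Hence the proof also applies if $dE_H(\la)$ is understood from the outset to be a pointwise derivative.

\item Differentiability at \emph{every} point is not itself a consequence of 2) or 3). Take $H=\varphi(-\Delta)$ on $\R^3$ with $\varphi(s)=\max(s,2s-1)$. The Fourier transform shows that (\ref{Short}) holds with $p=1$ and $d=3$, while for a Gaussian $f$ the function $m_{f,f}$ has a corner at $\la=1$.

\item It is observed in \cite{BO} that the usual $L^p-L^2$ bound for $e^{-tH}$ gives (\ref{Deriv}) up to a factor $\sqrt N$. Proposition \ref{prop1} explains this factor: $1/\sqrt N$ is comparable to the relative length $h/\la$ of the interval detected by the $N$-th derivative.
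\end{itemize}
\end{rem}

\section{From dispersion to restriction}\label{S3}

That dispersive estimates imply restriction estimates was shown in \cite{COSY}. The version below is deduced in \cite[Section 3]{BO} from (\ref{Deriv}) and Cauchy's formula. It also follows directly from (\ref{Short}), if one uses the Poisson kernel as a majorant. This is the classical way to compare spectral projections with the imaginary part of the resolvent (see the introduction of \cite{Cu} and the references there).

\begin{prop}\label{prop2}
Let $1\le p<\frac{2d}{d+2}$. If $\|e^{-zH}\|_{L^p\to L^{p'}}\le C|z|^{-\sigma}$ whenever $\Re(z)>0$, then the three properties in Theorem \ref{th1} hold.
\end{prop}

\begin{proof}
For $0<h\le\la$ and $s\ge0$,
$$\chi_{[\la,\la+h]}(s)\le e^{2-s/\la}\,\frac{2h^2}{h^2+(s-\la)^2}
=e^2h\int_\R e^{-h|\tau|+i\tau\la}\,e^{-(\la^{-1}+i\tau)s}\,d\tau .$$
We integrate against the measure $\langle E_H(\cdot)f,f\rangle$ and apply Fubini's theorem. The condition on $p$ means that $\sigma>1$, so
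$$\|E_H([\la,\la+h])f\|_2^2\lesssim h\|f\|_p^2\int_\R|\la^{-1}+i\tau|^{-\sigma}\,d\tau\lesssim h\la^{\sigma-1}\|f\|_p^2 .$$
This is (\ref{Short}).
\end{proof}

\end{document}
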